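\documentclass[aps]{revtex4-1}
\usepackage{amsmath,amssymb,bm,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\X}{{\bm X}}
\newcommand{\A}{{\bm A}}
\newcommand{\D}{{\bm D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Phase and amplitude of stochastic oscillators in the limit of vanishing noise:\\ a sharp criterion and the cycling of isostables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The amplitude of a stochastic oscillator is defined as the slowest real eigenfunction of its Koopman generator, and it has been expected to reduce to the deterministic amplitude as the noise vanishes.
In this article, we determine its weak-noise behavior for planar oscillators whose limit cycle surrounds a single unstable equilibrium.
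We prove that the expectation holds when the Floquet decay rate is smaller than the trace of the Jacobian at the equilibrium, and fails when it is larger.
In the latter case, the amplitude diverges exponentially inside the cycle. Outside, it is a fractional power of the deterministic amplitude multiplied by an explicit pattern that rotates with the logarithm of the noise intensity, so that generically it has no limit.
The stochastic phase, in contrast, always converges.
The results are applied to the FitzHugh--Nagumo model and complemented by an analysis of the borderline Stuart--Landau model.
\end{abstract}

\maketitle

\section{Introduction}

A stable limit cycle organizes its basin into {\it isochrons}, the level sets of the asymptotic phase $\Phi_0$~\cite{winfree,guckenheimer}, and {\it isostables}, the level sets of the amplitude $R_0$. Both are obtained from eigenfunctions of the Koopman operator~\cite{mauroy,kvalheim}.

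For stochastic oscillators, Thomas and Lindner~\cite{TL} defined the phase by the slowest complex eigenfunction of the backward Fokker--Planck operator. Kato, Zhu, Kurebayashi, and Nakao~\cite{KZKN} and P\'erez-Cervera, Lindner, and Thomas~\cite{PLT} defined the amplitude $R$ as the eigenfunction for the largest non-zero real eigenvalue $\Lambda_2$. The definition has since been used for phase-amplitude parameterization~\cite{PLT2} and for quantum oscillators~\cite{Kato}. It is motivated by the limit of vanishing noise, in which $\Lambda_2$ should approach the Floquet exponent and $R$ should approach $R_0$. Reference~\cite{KZKN} assumes the required structure of the spectrum and takes this limit formally, and Reference~\cite{PLT} reports convergence in the examples studied there.

More is known about the eigenvalues. The deterministic resonances include a family associated with the unstable equilibrium, in addition to that of the cycle~\cite{GT,DR}. Local weak-noise expansions are given in References~\cite{Gaspard,Tantet}, and convergence of noisy spectra has been proved for Anosov flows~\cite{DZ} and for gradient flows~\cite{DRW}. Recently, Seibold~\cite{Seibold} described modes localized on repelling cycles by local analysis and numerical computation. However, a local expansion at a repeller does not determine the eigenfunction near the stable cycle. There it is exponentially small relative to its peak, yet that is where the oscillator spends its time and where an amplitude is needed.

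In this article, we determine $R$ globally. Let $\ep$ be the noise intensity, $\omega$ the frequency, $-\nu$ the Floquet exponent, and $\kappa$ the trace of the Jacobian at the equilibrium. We prove the spectral assumptions of Reference~\cite{KZKN} for weak noise and $\kappa\neq\nu$, the convergence of the phase, and the convergence $R\to R_0$ for $\kappa>\nu$ (Theorems~\ref{th:phase} and~\ref{th:regular}). Our main result, Theorem~\ref{th:main}, concerns $\kappa<\nu$. When the most probable path to the equilibrium leaves the cycle along a unique orbit, it gives, outside the cycle,
\begin{align}
R=R_0^{\kappa/\nu}\,F\Big(\Phi_0+\frac{\omega}{\nu}\ln\frac{R_0}{\ep}-\vartheta_*\Big)+o(1),
\end{align}
where $\vartheta_*$ is a constant and $F$ is an explicit non-constant periodic function. The stochastic isostables thus keep rotating as $\ep\to0$. This is analogous to the {\it cycling} of exit distributions through unstable periodic orbits, discovered by Day~\cite{Day} and developed in References~\cite{MS,BG}. Here it occurs in an eigenfunction, around a stable cycle.

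\section{Phase and Amplitude for Planar Oscillators}
\label{sec:setting}

\subsection{Deterministic Limit-Cycle Oscillators}

We consider $\dot\X=\A(\X)$, with flow $S^t$, in a domain $\Omega\subset{\mathbb R}^2$ bounded by a smooth simple closed curve. We assume that $\A$ is $C^\infty$ on $\overline\Omega$ and satisfies the following conditions.

(i) The field $\A$ points strictly inward on $\pa\Omega$.

(ii) The origin is an equilibrium, and its Jacobian ${\bm J}$ has eigenvalues $\beta_1,\beta_2$ with positive real parts.

(iii) Every other orbit converges to a limit cycle $\chi$ of period $T=2\pi/\omega$ and Floquet exponent $-\nu<0$.

We put
\begin{align}
\kappa=\operatorname{tr}{\bm J},\qquad \gamma=\kappa/\nu,\qquad \TT={\mathbb R}/2\pi{\mathbb Z},
\end{align}
and denote the open regions inside and outside $\chi$ by $\Omega_{\rm in}$ and $\Omega_{\rm out}$.
On the basin of an exponentially stable planar cycle, there are $C^\infty$ functions $\Phi_0$, with values in $\TT$, and $R_0$ such that
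\begin{align}
\A\cdot\nabla\Phi_0=\omega,\qquad \A\cdot\nabla R_0=-\nu R_0,
\label{det}
\end{align}
and such that $(\phi,r)=(\Phi_0,R_0)$ are coordinates near $\chi=\{r=0\}$~\cite{kvalheim}. We take $r>0$ in $\Omega_{\rm out}$. The average over $\phi$ on $\chi$ is denoted by $\langle\cdot\rangle$.

\subsection{Stochastic Oscillators}

We add noise, $d\X=\A\,dt+\sqrt\ep\,{\bm B}\,d{\bm W}$, with reflection at $\pa\Omega$. The matrix $\D={\bm B}{\bm B}^{\sf T}$ is $C^\infty$ and positive definite on $\overline\Omega$. The generator of the stochastic Koopman operator is the backward Fokker--Planck operator
\begin{align}
L^+=\A\cdot\nabla+\frac\ep2\,\D:\nabla^2,\qquad \pa_nf:={\bm n}\cdot\D\nabla f=0\ \text{ on }\pa\Omega,
\end{align}
where ${\bm n}$ is the outward normal. Its spectrum is discrete and lies in $\re z\le0$. We write $L$ for its formal adjoint, the forward operator.

\begin{Definition}[\cite{TL,KZKN,PLT}]
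Let $\Lambda_1$ be the non-zero eigenvalue of $L^+$ with the largest real part, taken with positive imaginary part, and let $Q$ be its eigenfunction. The asymptotic phase is $\Phi=\operatorname{Arg}Q$. The amplitude $R$ is the real eigenfunction for the largest non-zero real eigenvalue $\Lambda_2$.
\end{Definition}

That these objects exist will be part of the results. In what follows, $\ep$ is small, and $c,C$ are positive constants independent of $\ep$.

\section{Fokker--Planck Operators at Weak Noise}

\subsection{Local Scaling and Comparison Functions}

In the variables $(\phi,u)$ with $u=r/\sqrt\ep$ near the cycle, and ${\bm y}=\X/\sqrt\ep$ near the origin, the coefficients of $L^+$ converge to those of
\begin{align}
L^+_\chi=\omega\pa_\phi-\nu u\pa_u+\tfrac12D_\perp(\phi)\pa_u^2,\qquad
L^+_0={\bm J}{\bm y}\cdot\nabla+\tfrac12\D(0):\nabla^2,
\end{align}
where $D_\perp=\nabla r\cdot\D\nabla r$ on $\chi$. The transverse variance $\sigma(\phi)>0$ is the periodic solution of
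\begin{align}
\omega\sigma'=-2\nu\sigma+D_\perp .
\label{sigma}
\end{align}
Although the diffusion in $\phi$ disappears in the limit, the usual local estimates hold uniformly in $\ep$.

\begin{Lemma}\label{le:local}
(a) If $f$ and $L^+f$ are uniformly bounded on bounded sets of $(\phi,u)$, then $f$ and $\pa_uf$ are equicontinuous on such sets. The same holds for $f$ in the variable ${\bm y}$.

(b) If $v>0$ and $|L^+v|\le Cv$ for $|u|\le2\ell$, then $\max_{|u|\le\ell}v\le C_\ell\max_\chi v$.

(c) If $L^+f=zf$ and $|\re z|\le1$, then $\ep|\nabla^2f|\le C\sup|f|$ on compact subsets of $\Omega$, uniformly in $z$.
\end{Lemma}

\begin{proof}
Put $\X=S^t\X_0+\sqrt\ep\,{\bm y}$ and $\hat f(t,{\bm y})=e^{-zt}f(\X)$. Then
\begin{align}
e^{-zt}(L^+-z)f=\pa_t\hat f+\frac{\A(\X)-\A(S^t\X_0)}{\sqrt\ep}\cdot\nabla_{\bm y}\hat f+\frac12\D(\X):\nabla_{\bm y}^2\hat f .
\end{align}
The right-hand side is uniformly parabolic in reversed time. Its coefficients do not involve $z$ and are bounded, with their derivatives, on bounded sets. The interior $W^{2,1}_p$ estimate and the Harnack inequality~\cite{Lieberman}, with $z=0$, give (a) and (b). The interior Schauder estimate gives (c).
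\end{proof}

\begin{Lemma}\label{le:comp}
Let $O$ be relatively open in $\overline\Omega$. Let $b>0$ on $\overline O$, with $\pa_nb>0=\pa_nf$ on $O\cap\pa\Omega$, and suppose that $(L^+-\re z)b<-|(L^+-z)f|$ in $O$. If $|f|\le b$ on the relative boundary of $O$, then $|f|\le b$ in $O$. For real $f$ and $z$, the same holds with $f\le b$ in place of $|f|\le b$.
\end{Lemma}

\begin{proof}
Suppose that $|f|/b$ has a maximum $k>1$. Multiply $f$ by a constant phase to make it positive at the maximum point. Then $\re f-kb$ has a maximum equal to zero there. The point is not on $\pa\Omega$, because $\pa_nb>0$. Hence $\re(L^+-z)f\le k(L^+-\re z)b$ at this point, contrary to the assumption. The real case is identical.
\end{proof}

We next construct a global comparison function. Take a positive quadratic form $q$ with $\A\cdot\nabla q\ge cq$ near the origin. Take a non-increasing cutoff $\zeta(q)$ that is supported there and equals $1$ near $q=0$. For small $d_0$, the function $b_\pa=(d_0-\operatorname{dist}(\X,\pa\Omega))_+^3$ satisfies $\A\cdot\nabla b_\pa\le0$ and $\pa_nb_\pa>0$. Define
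\begin{align}
\ln\varrho=\zeta(q)(C-N\ln q)+(1-\zeta(q))\ln|r|+Cb_\pa .
\end{align}
For any large $N$, and then large $C$, we have $\A\cdot\nabla\ln\varrho\le-\nu$ and $\pa_n\varrho>0$. Indeed, the term containing $\zeta'$ is non-positive once $C-N\ln q\ge\ln|r|$ on its support.

We call $\{|u|\le K\}$ and $\{q\le K^2\ep\}$ the {\it cores}. For $\theta>0$, let $w=(\varrho/\sqrt\ep)^\theta$ outside the cores, extended continuously by a constant on each core. Then $w\le\ep^{-C}$, and $w=\max(|u|,K)^\theta$ near $\chi$. Outside the cores, $|\nabla^2w|\le Cw/d^2$, where $d$ is the distance to $\chi\cup\{0\}$. Therefore, given $\lambda_*<\theta\nu$, we can fix $K$ so large that
\begin{align}
L^+w\le-\lambda_*w\quad\text{outside the cores.}
\label{super}
\end{align}
Put $\|f\|=\sup|f|/w$. For smooth $f$ with $\pa_nf=0$ and for $\re z\ge1-\lambda_*$, Lemma~\ref{le:comp} gives
\begin{align}
\|f\|\le\max_{\rm cores}|f|/w+\|(L^+-z)f\| .
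\label{apriori}
\end{align}

\subsection{Eigensystem of the Backward Operator}

The candidates for limits of eigenvalues are the known resonances~\cite{GT,DR}
\begin{align}
in\omega-k\nu\quad(n\in{\mathbb Z},\ k\ge0),\qquad-\kappa-n_1\beta_1-n_2\beta_2\quad(n_1,n_2\ge0),
\label{lists}
\end{align}
where all indices are integers. We call a resonance {\it simple} if it occurs only once in the two lists together. The next lemma is proved by a blow-up argument, a method used for principal eigenfunctions in Reference~\cite{HK}.

\begin{Lemma}\label{le:spec}
Every finite limit point of eigenvalues of $L^+$ as $\ep\to0$ is a resonance. A small fixed disc around a simple resonance $z_0$ contains exactly one eigenvalue, counted with algebraic multiplicity. For large $\theta$ and $N$, its eigenfunction with $\|f\|=1$ has the following subsequential limits. If $z_0$ is in the first list, $f$ converges in $(\phi,u)$ to a non-zero eigenfunction of $L_\chi^+$. If it is in the second list, $f/w(0)$ converges in ${\bm y}$ to a non-zero eigenfunction of $L_0^+$. For $z_0=in\omega$, $-\nu$, and $-\kappa$, these limits are multiples of $e^{in\phi}$, $u$, and a Gaussian, respectively.
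\end{Lemma}

\begin{proof}
Fix $z_0\in{\mathbb C}$, take $\theta\nu>\lambda_*>|z_0|+2$, and then take $N$ large. If $\|f\|$ and $\|L^+f\|$ are bounded, Lemma~\ref{le:local}(a) gives subsequential limits $f_\chi=O((1+|u|)^\theta)$ of $f$ and $f_0=O((1+|{\bm y}|)^{-2N\theta})$ of $f/w(0)$. We first solve the limiting equations in these classes.

Let $(L^+_\chi-z_0)f_\chi=g$ and $(L_\chi^+-z_0)g=0$, with $g$ in the same class. Then $f_\chi=e^{-z_0t}P_t(f_\chi-tg)$, where $P_t$ evaluates a function at $(\phi+\omega t,e^{-\nu t}u+Y_t)$ and averages over a centered Gaussian variable $Y_t$. The variance of $Y_t$ is bounded above and below for $t\ge1$. Each $u$-derivative therefore gains a factor $e^{-\nu t}$, and letting $t\to\infty$ shows that $f_\chi$ is a polynomial in $u$. On polynomials, $e^{\sigma\pa_u^2/2}$ conjugates $L_\chi^+$ to $\omega\pa_\phi-\nu u\pa_u$, by Equation~(\ref{sigma}). This gives the first list.

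For $L_0^+$, write the Fourier transform of $f_0$ as $e^{-{\bm k}\cdot{\bm\Sigma}{\bm k}/2}h({\bm k})$, where ${\bm J}{\bm\Sigma}+{\bm\Sigma}{\bm J}^{\sf T}=\D(0)$. The operator acts on $h$ as $-\kappa-{\bm J}^{\sf T}{\bm k}\cdot\nabla$. The corresponding pair of equations for $h$ and $h_1$ gives $h({\bm k})=e^{-(z_0+\kappa)t}(h-th_1)(e^{-t{\bm J}^{\sf T}}{\bm k})$. Since $N$ is large, we can differentiate this many times and let $t\to\infty$, so $h$ is a polynomial. This gives the second list. In both cases, the lists count algebraic multiplicities.

Suppose that $z_0$ is not a resonance, $z\to z_0$, $\|f\|=1$, and $\|(L^+-z)f\|\to0$. Then $f_\chi=f_0=0$, which contradicts Equation~(\ref{apriori}). Hence the resolvent is uniformly bounded on compact sets without resonances.

Now let $z_0$ be simple. Cut off the limiting eigenfunction at a scaled radius that tends slowly to infinity. It is either a polynomial of degree less than $\theta$ or has Gaussian decay, so we obtain $f$ with $\|(L^+-z_0)f\|=o(\|f\|)$. If the disc contained no eigenvalue, the maximum modulus principle would extend the resolvent bound from its boundary to $z_0$, which is impossible.

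If the multiplicity in the disc were at least two, there would be a two-dimensional invariant subspace with eigenvalues $z_1,z_2\to z_0$. Choose $f$ in it that vanishes at a fixed scaled point where the limiting eigenfunction does not. Put $g=(L^+-z_1)f$, so that $(L^+-z_2)g=0$, and normalize $\|f\|+\|g\|=1$. By simplicity, the limits of $f$ vanish, and hence so do those of $g$. Equation~(\ref{apriori}) gives $\|g\|\to0$ and then $\|f\|\to0$, a contradiction. Finally, Equation~(\ref{apriori}) shows that the two limits of a normalized eigenfunction cannot both vanish.
\end{proof}

The following lemma carries information from the core of the cycle to finite distances.

\begin{Lemma}\label{le:outer}
Let $L^+f=zf$ with $z\to z_0$, and put $a=-\re z/\nu\to a_0$. For a smooth function $\psi$ on $\TT$, let
\begin{align}
h_z=|u|^{-z/\nu}\,\psi\big(\phi+(\omega/\nu)\ln|u|\big).
\end{align}
On one side of $\chi$, assume that $|f|\le\ep^{-C}$, that $f\to f_\chi$ locally uniformly in $(\phi,u)$, and that $f_\chi-h_{z_0}=o(|u|^{a_0})$ as $|u|\to\infty$. Then, on that side and within any compact subset of $\Omega\setminus\{0\}$,
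\begin{align}
\lim_{\ell\to\infty}\ \limsup_{\ep\to0}\ \sup_{|u|\ge\ell}|u|^{-a}|f-h_z|=0 .
\end{align}
\end{Lemma}

\begin{proof}
Fix a small $r_0$ and consider $\ell\le|u|\le r_0/\sqrt\ep$. Since $\A\cdot\nabla h_z=zh_z$, we have $|(L^+-z)h_z|\le C|u|^{a-2}$. For large $\ell$ and small $c$, the functions
\begin{align}
b_1=|u|^a(2-\ell^2/u^2),\qquad b_2=\ep^{-C'}e^{c(u^2-r_0^2/\ep)}
\end{align}
satisfy $(L^++a\nu)b_1\le-\nu\ell^2|u|^{a-2}$ and $(L^++a\nu)b_2\le0$. Take $C'$ large. Given $\delta>0$, Lemma~\ref{le:comp} yields $|f-h_z|\le\delta b_1+b_2$ for large $\ell$ and small $\ep$. This proves the claim for $|r|\le r_0/2$.

For the remaining points $\X$, fix $t$ such that $S^t\X$ lies in $|r|<r_0/4$. Stop the martingale $e^{-zt}f(\X(t))$ when the path leaves a thin tube around the deterministic orbit. This happens before time $t$ with probability $O(e^{-c/\ep})$, which outweighs the bound $\ep^{-C}$. The claim follows because $\X(t)\to S^t\X$ in probability and $h_z(\X)=e^{-zt}h_z(S^t\X)$.
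\end{proof}

\subsection{Quasipotential and Optimal Orbits}

We will test backward eigenfunctions against an approximate stationary density. Its construction is the standard WKB one~\cite{Day,MS}.

\begin{Lemma}\label{le:wkb}
Near $\chi$, there are smooth functions $V=r^2/(2\sigma)+O(r^3)$ and $Z>0$, and smooth coordinates $\tilde\phi=\phi+O(r)$ and $p=-r/\sigma+O(r^2)$, with the following properties. With $\tilde\A=\A+\D\nabla V$,
\begin{align}
\A\cdot\nabla V+\tfrac12\nabla V\cdot\D\nabla V=0,\qquad \tilde\A\cdot\nabla\tilde\phi=\omega,\qquad\tilde\A\cdot\nabla p=\nu p .
\label{HJ}
\end{align}
The function $\rho=\ep^{-1/2}Ze^{-V/\ep}$ satisfies
\begin{align}
L(\rho h)=\rho\,(-\tilde\A\cdot\nabla h+\ep Mh),\qquad Mh=\frac1{2Z}\sum_{i,j}\pa_i\pa_j(D_{ij}Zh).
\label{conj}
\end{align}
In $(\phi,u)$, the measure $\rho\,d\X$ converges to the probability law in which $\phi$ is uniform and $u$ is centered Gaussian with variance $\sigma(\phi)$.
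\end{Lemma}

\begin{proof}
Consider the Hamiltonian $H=\A\cdot{\bm P}+{\bm P}\cdot\D{\bm P}/2$. Within $H=0$, the transverse linearization at the periodic orbit $\chi\times\{0\}$ is $\dot r=-\nu r+D_\perp P_r$, $\dot P_r=\nu P_r$. The orbit is hyperbolic, with unstable direction $r=\sigma P_r$. Its unstable manifold is thus a smooth graph over a neighborhood of $\chi$. This surface is invariant and lies in $H=0$, so it is Lagrangian. As ${\bm P}=0$ on $\chi$, it is the graph of a gradient $\nabla V$. By Equation~(\ref{sigma}), $\tilde\A\cdot\nabla(r/\sigma)=\nu r/\sigma+O(r^2)$. Hence $\chi$ is a stable cycle of $-\tilde\A$, and Equation~(\ref{det}) for this field provides $\tilde\phi$ and $p$.

Direct differentiation gives Equation~(\ref{conj}), provided that
\begin{align}
-\tilde\A\cdot\nabla\ln Z=\nabla\cdot\A+\tfrac12\D:\nabla^2V+\sum_{i,j}(\pa_jD_{ij})\pa_iV .
\end{align}
The right-hand side has mean $-\nu+\langle D_\perp/2\sigma\rangle=0$ on $\chi$, so its restriction to $\chi$ can be integrated in $\tilde\phi$. The remainder is $O(p)$ and can be integrated, with all derivatives, along the backward orbits of $\tilde\A$. This defines $Z$. The limit of $\rho\,d\X$ is Gaussian in $u$ and invariant for $L_\chi^+$. Its $\phi$-marginal is therefore constant, and we normalize $Z$ accordingly.
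\end{proof}

Fix a small annulus ${\cal N}=\{0<p\le p_0\}\subset\Omega_{\rm in}$ on which $V\ge cp^2$. The orbits of $\tilde\A$ in ${\cal N}$ are labeled by
\begin{align}
\vartheta=\tilde\phi-(\omega/\nu)\ln p\in\TT .
\end{align}
Let $I(\varphi)=\frac12\int|\dot\varphi-\A|^2_{\D^{-1}}dt$ be the Freidlin--Wentzell action~\cite{FW}. Let $W(\X)$ be its infimum over paths in $\overline{\Omega_{\rm in}}$ from $\X$ to the origin. The function $W$ is Lipschitz and takes a constant value $W_*$ on $\chi$.

\begin{Lemma}\label{le:opt}
We have $V+W\ge W_*$ in ${\cal N}$. Equality holds precisely on the orbits whose labels lie in a non-empty closed set ${\cal I}\subset\TT$. Moreover, $W<W_*$ in $\Omega_{\rm in}$.
\end{Lemma}

\begin{proof}
Equation~(\ref{HJ}) gives
\begin{align}
\tfrac12|\dot\varphi-\A|^2_{\D^{-1}}=\tfrac12|\dot\varphi-\tilde\A|^2_{\D^{-1}}+\nabla V\cdot\dot\varphi .
\label{calib}
\end{align}
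Hence $V+W$ is non-decreasing along orbits of $\tilde\A$, and it tends to $W_*$ in backward time. If a path from $\X\in{\cal N}\cup\chi$ to the origin first reaches $p=p_0$ at a point ${\bm Y}$ and time $\tau$, then
\begin{align}
V(\X)+I(\varphi)\ge(V+W)({\bm Y})+\frac12\int_0^\tau|\dot\varphi-\tilde\A|^2_{\D^{-1}}dt .
\label{excess}
\end{align}
Taking $\X\in\chi$ shows that $V+W=W_*$ somewhere on $p=p_0$. If equality holds at $\X\in{\cal N}$, Equation~(\ref{excess}) forces minimizing sequences to converge to the orbit of $\tilde\A$ through $\X$. Equality then holds at the endpoint of this orbit, and so on all of it.

Along a non-stationary orbit of $\A$ in $\Omega_{\rm in}$, the label $\vartheta$ eventually grows like $2\omega t$. Such an orbit therefore reaches, at zero cost, a point where $W=W_*-V<W_*$. This also gives $W(0)=0<W_*$.
\end{proof}

Thus ${\cal I}$ labels the {\it optimal orbits}, along which the most probable paths to the equilibrium leave the cycle.

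\section{Phase and Amplitude in the Limit of Vanishing Noise}

\subsection{Convergence of the Phase Function}

\begin{Theorem}\label{th:phase}
The non-zero eigenvalues with the largest real part form a simple conjugate pair, and
\begin{align}
\operatorname{Im}\Lambda_1=\omega+O(\ep),\qquad\re\Lambda_1=-\ep D_\phi+o(\ep),\qquad D_\phi=\tfrac12\langle\nabla\Phi_0\cdot\D\nabla\Phi_0\rangle .
\end{align}
After normalization, $Q\to e^{i\Phi_0}$ locally uniformly in $\Omega\setminus\{0\}$.
\end{Theorem}

\begin{proof}
Lemma~\ref{le:spec} gives a simple eigenvalue $z_n\to in\omega$. Its eigenfunction can be normalized so that $|f|\le Cw$ and $f\to e^{in\phi}$ in $(\phi,u)$. Multiply $L^+f=z_nf$ by $\rho e^{-in\tilde\phi}$ and by a fixed cutoff around $\chi$, and integrate using Equation~(\ref{conj}). The derivatives of the cutoff contribute $O(e^{-c/\ep})$, so
\begin{align}
(z_n-in\omega)/\ep\to\langle e^{in\tilde\phi}Me^{-in\tilde\phi}\rangle .
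\end{align}
The real part of the limit is $\langle M1\rangle-\frac12n^2\langle\nabla\tilde\phi\cdot\D\nabla\tilde\phi\rangle$, and the case $n=0$ shows that $\langle M1\rangle=0$. Write $\tilde\phi=\phi+k(\phi)r+O(r^2)$. The terms of order $r$ in $\tilde\A\cdot\nabla\tilde\phi=\omega$ give $\nabla\tilde\phi\cdot\D\nabla\tilde\phi=\nabla\phi\cdot\D\nabla\phi-\omega(\sigma k^2)'$ on $\chi$. Hence $\re z_n=-\ep n^2D_\phi+o(\ep)$, in agreement with Reference~\cite{Gaspard}.

It remains to exclude slowly decaying modes of unbounded frequency. Let $L^+f=zf$ with $\re z\ge-2\ep D_\phi$, and put $b=1+b_\pa$. The maximum of $|f|/b$ is not on $\pa\Omega$. At the maximum point, write $f=|f|e^{i\psi}$. Then
\begin{align}
\re z\le L^+b/b-(\ep/2)\nabla\psi\cdot\D\nabla\psi .
\end{align}
We have $L^+b\le C\ep$ everywhere and $L^+b\le-c$ near $\pa\Omega$. The point therefore stays away from $\pa\Omega$, and $|\nabla\psi|\le C$ there. Also, $\nabla\ln|f|=\nabla\ln b$ and $|f|\ge c\sup|f|$ at this point. Lemma~\ref{le:local}(c) now gives $|z|=|L^+f|/|f|\le C$. By Lemma~\ref{le:spec}, $z$ is one of finitely many $z_n$, and hence $|n|\le1$.

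The convergence of $Q$ follows from Lemma~\ref{le:outer} on both sides, with $\psi(x)=e^{ix}$, since $z_1-i\omega=O(\ep)$.
\end{proof}

\subsection{Selection of the Amplitude Function}

\begin{Theorem}\label{th:regular}
(a) If $\kappa\ne\nu$, then $\Lambda_2$ exists, is simple, and tends to $-\min(\kappa,\nu)$.

(b) If $\nu$ is not of the form $\kappa+n_1\beta_1+n_2\beta_2$, there is a simple real eigenvalue tending to $-\nu$ whose normalized eigenfunction converges to $R_0$, locally uniformly in $\Omega\setminus\{0\}$. In particular, $R\to R_0$ when $\kappa>\nu$.

(c) If the origin is a focus and $\nu/\kappa$ is not an integer, exactly $\lfloor\nu/\kappa\rfloor$ non-zero real eigenvalues lie to the right of the eigenvalue in (b).
\end{Theorem}

\begin{proof}
The spectrum is symmetric under complex conjugation, so the unique eigenvalue near a simple real resonance is real. The largest non-zero real resonance is $-\min(\kappa,\nu)$, and it is simple. This proves (a). For (b), normalize the eigenfunction so that $f_\chi=u$, apply Lemma~\ref{le:outer} with $\psi=\pm1$ on the two sides, and multiply by $\ep^{a/2}$, noting that $a\to1$. For (c), the real resonances in $(-\nu,0)$ are $-j\kappa$ with $1\le j\le\lfloor\nu/\kappa\rfloor$, and all of them are simple.
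\end{proof}

\subsection{Cycling of the Amplitude Function}

We now assume $\kappa<\nu$, that is, $0<\gamma<1$. The amplitude is described by the following two profiles.

\begin{Definition}
For $x,\vartheta\in\TT$, let $\xi_n(x)=\exp[\nu(x+2\pi n)/\omega]$, and define
\begin{align}
F(x)&=\sum_{n\in{\mathbb Z}}\xi_n(x)^{-\gamma}\big(1-e^{-\xi_n(x)}\big),\\
G_\vartheta(\phi,u)&=\sum_{n\in{\mathbb Z}}\xi_n^{-\gamma}\big(1-e^{-\xi_nu-\sigma(\phi)\xi_n^2/2}\big),\qquad\xi_n=\xi_n(\phi-\vartheta).
\end{align}
\end{Definition}

Both series converge because $0<\gamma<1$. Unfolding the sum gives the Fourier series
\begin{align}
F(x)=-\frac1{\nu T}\sum_{j\in{\mathbb Z}}\Gamma(-\gamma_j)\,e^{ijx},\qquad\gamma_j=\gamma+ij\omega/\nu .
\label{fourier}
\end{align}
Thus $F$ is smooth and positive, and none of its Fourier coefficients vanishes. Dominated convergence gives, uniformly in $\phi$ and $\vartheta$,
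\begin{align}
G_\vartheta(\phi,u)=u^\gamma\big[F\big(\phi+(\omega/\nu)\ln u-\vartheta\big)+o(1)\big]\qquad(u\to+\infty).
\label{match}
\end{align}

\begin{Theorem}\label{th:main}
Let $\kappa<\nu$, and put $\gamma_\ep=-\Lambda_2/\nu\to\gamma$ and $\alpha_\ep=(\omega/2\nu)\ln\ep$. There are a normalization of $R$ and probability measures $m_\ep$ on ${\cal I}$ such that the following hold as $\ep\to0$.

(a) Locally uniformly in $\Omega_{\rm out}$,
\begin{align}
R=R_0^\gamma\int_{\cal I}F\Big(\Phi_0+\frac\omega\nu\ln\frac{R_0}\ep-\vartheta\Big)\,dm_\ep(\vartheta)+o(1).
\label{main}
\end{align}

(b) Locally uniformly in $(\phi,u)$,
\begin{align}
\ep^{-\gamma_\ep/2}R=\int_{\cal I}G_{\vartheta+\alpha_\ep}(\phi,u)\,dm_\ep(\vartheta)+o(1).
\end{align}

(c) Locally uniformly in $\Omega_{\rm in}$, $\ \ep\ln(-R)\to W_*-W>0$.

(d) The zero set of $R$ is a single smooth closed curve. It lies inside $\chi$, at a distance between $c\sqrt\ep$ and $C\sqrt\ep$.
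\end{Theorem}

\begin{proof}
We construct a flux that is almost conserved along each orbit of $\tilde\A$. At distances of order $\sqrt\ep$ from $\chi$, this flux determines $R$. At distances of order one, a large-deviation estimate shows that only the optimal orbits carry it. We write $\lambda=-\Lambda_2$ and pass to subsequences freely until the last step.

{\it Step 1: a one-sided bound.}
By Lemma~\ref{le:spec}, we can choose the sign of $R$ so that $R<0$ on any fixed ball in ${\bm y}$ for small $\ep$. From now on, take $w$ with $\theta=1$, $\kappa<\lambda_*<\nu$, and $K\ge1$. Normalize $\max_{|u|\le K}|R|=1$. Equation~(\ref{super}) and Lemma~\ref{le:comp} give
\begin{align}
R\le w\ \text{ in }\Omega,\qquad|R|\le w\ \text{ in }\Omega_{\rm out}.
\label{oneside}
\end{align}
Wherever $R$ is bounded above by a constant $B>0$, the function $v=2B-R$ satisfies $|R|\le v$, and hence $|L^+v|\le\lambda v$. Lemma~\ref{le:local}(b) therefore bounds $R$ on bounded sets of $(\phi,u)$. By Lemma~\ref{le:local}(a), $R\to G$ and $\pa_uR\to\pa_uG$ locally uniformly, where
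\begin{align}
(L_\chi^++\kappa)G=0,\qquad G\not\equiv0 .
\label{Geq}
\end{align}

{\it Step 2: the flux.}
On ${\cal N}$, use the coordinates $\vartheta$ and $s=\ln(p/\sqrt\ep)\le s_\ep:=\ln(p_0/\sqrt\ep)$. Define the signed measure
\begin{align}
d\mu_\ep=-R\,e^{\gamma_\ep s}\rho\,d\X\qquad(s\ge0).
\end{align}
By Equation~(\ref{oneside}) and $V/\ep\ge ce^{2s}$, its negative part has mass at most $C\exp(-ce^{2s_1})$ on $s\ge s_1$. By Step 1, $|\mu_\ep|$ is bounded on each fixed range of $s$.

Test $(L^++\lambda)R=0$ against $\rho\,e^{\gamma_\ep s}\zeta(s)\psi(\vartheta)$, with smooth $\zeta$ supported in $[0,s_\ep]$. We have $\tilde\A\cdot\nabla s=\nu$, $\tilde\A\cdot\nabla\vartheta=0$, and $\ep/p^2=e^{-2s}$. Equation~(\ref{conj}) therefore gives
\begin{align}
\int\big[-\nu\zeta'\psi+e^{-2s}(D_p\,\zeta''\psi+E)\big]d\mu_\ep=0,\qquad|E|\le C(|\zeta|+|\zeta'|)\|\psi\|_{C^2},
\label{flux}
\end{align}
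where $D_p=\nabla p\cdot\D\nabla p/2$ is positive and bounded.

We first deduce that
\begin{align}
|\mu_\ep|(\{s_1\le s\le s_1+1\})\le C\qquad(0\le s_1\le s_\ep-2).
\label{mass}
\end{align}
Take a smooth non-increasing function $\eta$ that equals $1$ on $(-\infty,-1]$, has $\eta'<0$ on $[0,1]$, is convex on $[1,\infty)$, and vanishes on $[2,\infty)$. Then $\eta''\ge-C\eta$. Fix a large $s_0$. It suffices to treat $s_1\ge s_0+1$. Put $\psi=1$ and $\zeta=(1+e^{-s})\eta(s-s_1)$ for $s\ge s_0$, with a fixed cutoff in $[s_0-1,s_0]$. For $s\ge s_0$, the bracket in Equation~(\ref{flux}) is bounded and is at least
\begin{align}
\nu(e^{-s}\eta+|\eta'|)-Ce^{-2s}(\eta+|\eta'|)\ge\tfrac\nu2|\eta'| .
\end{align}
The cutoff region and the negative part of $\mu_\ep$ contribute $O(1)$. The integral of $|\eta'|$ against the positive part is thus bounded, which proves Equation~(\ref{mass}).

Fix a smooth $\zeta_0\ge0$ supported in $[0,1]$ with integral one. Define the flux distribution $\tilde m_\ep$ on $\TT$ by
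\begin{align}
\int\psi\,d\tilde m_\ep=\int\zeta_0(s-s_\ep+3)\,\psi(\vartheta)\,d\mu_\ep .
\label{mdef}
\end{align}
It involves only the fixed annulus $e^{-3}p_0\le p\le e^{-2}p_0$. Its total variation is bounded, and its negative part tends to zero. Let $\zeta_1\in C_c^\infty$ have integral one. In Equation~(\ref{flux}), choose $\zeta'=\zeta_1(s-s_1)-\zeta_0(s-s_\ep+3)$. Summing the errors by Equation~(\ref{mass}), we obtain, for each large $s_1$ and small $\ep$,
\begin{align}
\Big|\int\zeta_1(s-s_1)\psi(\vartheta)\,d\mu_\ep-\int\psi\,d\tilde m_\ep\Big|\le C_{\zeta_1}e^{-2s_1}\|\psi\|_{C^2}.
\label{conserve}
\end{align}

{\it Step 3: the flux determines the profile.}
Let $\tilde m_\ep\to m\ge0$ weakly, and let $\alpha_\ep\to\alpha$ in $\TT$. Put
\begin{align}
y=-u/\sigma,\qquad{\sf n}(y)=\sqrt{\sigma/2\pi}\,e^{-\sigma y^2/2},\qquad g(\phi,y)=G\,{\sf n}.
\end{align}
On bounded ranges of $s$, we have $e^s\to y$ and $\vartheta+\alpha_\ep\to\vartheta':=\phi-(\omega/\nu)\ln y$. By Lemma~\ref{le:wkb}, $\mu_\ep$ converges there to $d\mu=-y^\gamma g\,dy\,d\phi/2\pi$. The bound~(\ref{mass}) passes to $\mu$. By Equation~(\ref{conserve}), the translates of $\mu$ under $s\mapsto s-s_1$ converge vaguely, as $s_1\to\infty$, to the product of $ds$ with $m$ rotated by $\alpha$.

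The function $g$ is integrable. This follows from Equation~(\ref{mass}) for $y\ge1$, while Equation~(\ref{oneside}) gives Gaussian decay as $y\to-\infty$. Equations~(\ref{sigma}) and~(\ref{Geq}) yield
\begin{align}
\omega\pa_\phi g+\nu\pa_y(yg)+\frac{D_\perp}{2\sigma^2}\pa_y^2g+\kappa g=0 .
\end{align}
Taking Fourier transforms and using Equation~(\ref{sigma}) again, we find that the continuous functions
\begin{align}
\Upsilon_j(k)=\iint e^{-ij\phi}\,e^{k^2/2\sigma(\phi)}\,e^{iky}g\,dy\,\frac{d\phi}{2\pi}
\end{align}
satisfy $k\Upsilon_j'=\gamma_j\Upsilon_j$ in the sense of distributions. Hence $\Upsilon_j(0)=0$, and $\Upsilon_j(k)=\ell^{\gamma_j}[\Upsilon_j(k/\ell)-\Upsilon_j(0)]$ for all $\ell>0$.

Let $\ell\to\infty$. Replacing $e^{k^2/2\sigma\ell^2}$ by $1$ costs $O(\ell^{\gamma-2})$, and the region $y\le1$ contributes $O(\ell^{\gamma-1})$. With $\xi=y/\ell$, what remains is
\begin{align}
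\Upsilon_j(k)=\lim_{\ell\to\infty}\int(1-e^{ik\xi})\,\xi^{-\gamma_j}e^{-ij\vartheta'}d\mu
=\int_0^\infty(1-e^{ik\xi})\,\xi^{-\gamma_j}\frac{d\xi}\xi\int e^{-ij(\vartheta+\alpha)}dm(\vartheta).
\label{ups}
\end{align}
The passage to the limit is justified by Equation~(\ref{mass}), since the integrand is $O(\min(\xi^{1-\gamma},\xi^{-\gamma}))$.

On the other hand, $G_\vartheta\,{\sf n}=\sum_n\xi_n^{-\gamma}[{\sf n}(y)-{\sf n}(y-\xi_n)]$, with convergence in $L^1$. Its Fourier transform multiplied by $e^{k^2/2\sigma}$ is $\sum_n\xi_n^{-\gamma}(1-e^{ik\xi_n})$. Unfolding this sum with $d\phi/2\pi=d\xi/(\nu T\xi)$ and comparing with Equation~(\ref{ups}), we obtain
\begin{align}
G=\nu T\int G_{\vartheta+\alpha}\,dm(\vartheta).
\label{rep}
\end{align}
In particular, $m\ne0$.

{\it Step 4: only the optimal orbits carry flux.}
Choose $C$ with $w\le\ep^{-C}$, and put $v=2\ep^{-C}-R$. Then $v\ge1$, $|R|\le v$, and $|L^+v|\le\lambda v$ throughout $\Omega$. By Equation~(\ref{oneside}), $U_\ep=\ep\ln v$ tends to zero uniformly on $\overline{\Omega_{\rm out}}$. The elliptic Harnack inequality on balls of radius $\ep$ gives $|U_\ep(\X)-U_\ep({\bm Y})|\le C(|\X-{\bm Y}|+\ep)$ on $\overline{\Omega_{\rm in}}$. Thus $U_\ep$ converges uniformly to a Lipschitz function $U\ge0$ that vanishes outside $\Omega_{\rm in}$.

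By Ito's formula, ${\mathbb E}[v(\X(t))]/v(\X)$ lies between $e^{-\lambda t}$ and $e^{\lambda t}$. The Freidlin--Wentzell principle and Varadhan's lemma~\cite{FW} then give
\begin{align}
U(\X)=\max_{\varphi(0)=\X}\big[U(\varphi(t))-I(\varphi|_{[0,t]})\big],\qquad\X\in\overline{\Omega_{\rm in}}.
\label{dpp}
\end{align}
Here, $t$ is any time so short that reaching $\pa\Omega$ costs more than $\max U$, so the reflection plays no role. Iteration gives $U\ge U(0)-W$, and evaluation on $\chi$ gives $U(0)\le W_*$.

If $U(\X)>0$, concatenate maximizers in Equation~(\ref{dpp}). The resulting infinite path satisfies $U(\varphi(t))=U(\X)+I(\varphi|_{[0,t]})$. It has finite total action and stays in the compact subset $\{U\ge U(\X)\}$ of $\Omega_{\rm in}$. A sequence of its time translates therefore converges to an orbit of $\A$ in this set, which must be the origin. It follows that $U(\X)\le U(0)-W(\X)$. We have shown that $U=(U(0)-W)_+$ in $\Omega_{\rm in}$.

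On the annulus in Equation~(\ref{mdef}), the density of $|\mu_\ep|$ is at most $\exp[(U-V+o(1))/\ep]$, where
\begin{align}
U-V=\max\{-V,\ U(0)-(V+W)\}.
\end{align}
By Lemma~\ref{le:opt}, this is negative unless $U(0)=W_*$ and $\vartheta\in{\cal I}$. Since $m\ne0$, we conclude that $U(0)=W_*$ and that $m$ is supported on ${\cal I}$.

{\it Step 5: conclusion.}
Every sequence $\ep\to0$ has a subsequence to which Steps 1--4 apply. Hence $\tilde m_\ep(\TT)$ lies between two positive constants, and all weak limit points of $\tilde m_\ep/\tilde m_\ep(\TT)$ are probability measures on ${\cal I}$. Let $m_\ep$ be a nearest such measure in a metric for weak convergence, and multiply $R$ by $\ep^{\gamma_\ep/2}/(\nu T\tilde m_\ep(\TT))$. Equation~(\ref{rep}) gives (b), and Step 4 gives (c). Statement (a) follows from Equations~(\ref{match}) and~(\ref{oneside}) and Lemma~\ref{le:outer}.

For (d), the function in Equation~(\ref{rep}) is concave in $u$, with $\pa_uG>0$ and $G(\phi,0)>0$. It thus has exactly one zero for each $\phi$, located at $u<0$. Since $R$ and $\pa_uR$ converge after scaling, the same holds for $R$ in a large strip $|u|\le\ell$. Between this strip and the core at the origin, $R$ has negative boundary values. Lemma~\ref{le:comp} with $b=\delta w$ and $\delta\to0$ gives $R\le0$ there, and the strong maximum principle gives $R<0$. The same argument, with Hopf's lemma at $\pa\Omega$, gives $R>0$ on the outer side of the strip.
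\end{proof}

\subsection{Absence of a Deterministic Limit}

\begin{Corollary}\label{co}
Let $\kappa<\nu$.

(a) No normalization of $R$ converges to $R_0$, even along a subsequence and on an open subset of $\Omega_{\rm out}$.

(b) If ${\cal I}\ne\TT$, no normalization of $R$ converges locally uniformly in $\Omega_{\rm out}$ to a non-zero function. Moreover, no subsequential limit in Equation~(\ref{main}) is constant on a closed deterministic isostable.

(c) For each $\A$, the matrices $\D$ with ${\cal I}\neq\TT$ form an open set in the $C^\infty$ topology, and those for which ${\cal I}$ is a single point are dense.
\end{Corollary}

\begin{proof}
Every subsequential limit $R_*$ in Equation~(\ref{main}) is positive and satisfies $\A\cdot\nabla R_*=-\kappa R_*$. This proves (a).

For (b), suppose that $c_\ep R$ has a non-zero limit. Averaging Equation~(\ref{main}) over an isostable near $\chi$ shows that $c_\ep$ converges, and its limit cannot be zero. The coefficients in Equation~(\ref{fourier}) do not vanish, so $m_\ep$ rotated by $2\alpha_\ep$ converges to a probability measure. Every angle $\alpha$ equals $2\alpha_\ep$ along some sequence $\ep\to0$. The limit measure is therefore supported in $\bigcap_\alpha({\cal I}+\alpha)$, which is empty, a contradiction. Similarly, a subsequential limit is constant on a closed isostable only if the limiting measure is uniform, which requires ${\cal I}=\TT$.

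For (c), ${\cal I}\neq\TT$ means that $V+W>W_*$ at some point. This is an open condition, because the local unstable manifold depends continuously on $\D$ and all actions change by a factor close to one.

For density, take a minimizing sequence for $W_*$, and let $\vartheta_*$ label a limit point of its last exits from ${\cal N}$. Multiply $\D^{-1}$ by $1+\delta b$ with small $\delta>0$. Here, $b\ge0$ is smooth and is positive exactly where $p_0/2<p<p_0$ and $\vartheta\ne\vartheta_*$. This does not change $V$ near $\chi$. It does not change $W_*$ either, since a path can follow the orbit $\vartheta_*$ and then the tails of the minimizing sequence. By Equation~(\ref{excess}), a nearly optimal path starting on any other orbit must follow that orbit, and it then pays a fixed extra cost. Hence ${\cal I}=\{\vartheta_*\}$ for the modified matrix.
\end{proof}

\section{Examples}

\subsection{Example 1: Noisy FitzHugh--Nagumo Model}

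Consider the drift
\begin{align}
\dot x=x-x^3/3-y,\qquad\dot y=\eta_1(x+b_1),\qquad|b_1|<1,
\end{align}
which is the van der Pol oscillator for $b_1=0$. The equilibrium is a source with $\kappa=1-b_1^2\le1$. A cubic Li\'enard system has at most one limit cycle~\cite{LMP}. For small $\eta_1>0$, this is the attracting relaxation cycle, whose time averages converge to those of the reduced flow on the branches $1\le|x|\le2$ of $y=x-x^3/3$~\cite{MR}. Section~\ref{sec:setting} applies in any trapping domain around it.

On these branches, $\eta_1dt=(x^2-1)|dx|/|x+b_1|$. Adding the two branches and putting $\tau=x^2-1\in[0,3]$, we find that the time density is proportional to $\tau/(\tau+\kappa)$. This density is increasing, so
\begin{align}
\nu=\langle x^2-1\rangle\ \longrightarrow\ \int_0^3\frac{\tau^2d\tau}{\tau+\kappa}\bigg/\int_0^3\frac{\tau\,d\tau}{\tau+\kappa}\ \ge\ \frac32>\kappa\qquad(\eta_1\to0).
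\end{align}
Thus, for every $|b_1|<1$, all sufficiently small $\eta_1$, and every non-degenerate noise, Theorem~\ref{th:main} applies and $R$ does not converge to $R_0$.

The parameter set (A) of Reference~\cite{KZKN}, $b_1=\eta_1=0.5$, has a focus with $\kappa=0.75$. The Floquet exponent reported there, $-1.11$, places it in the same regime. The reported value $\Lambda_2=-0.778$ was read as a slowing of the amplitude decay by noise. Although that noise is not asymptotically small, the value is close to the limit $-\kappa$. By Theorem~\ref{th:regular}(c), it is the second non-zero real eigenvalue that tends to the Floquet exponent.

\subsection{Example 2: Noisy Stuart--Landau Model}

The Stuart--Landau model, with radial drift $a|\X|-c|\X|^3$ and $a,c>0$, lies exactly on the border $\kappa=\nu=2a$. We treat it on the whole plane with $\D$ equal to the identity. Put $s=c|\X|^2/a$ and $h=\ep c/a^2$, so that $R_0=1-1/s$. On radial functions,
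\begin{align}
L^+/2a=s(1-s)\pa_s+h\,\pa_ss\,\pa_s,
\end{align}
which is self-adjoint with weight $P(s)=e^{-(s-1)^2/2h}$. This is the intensity part of the laser Fokker--Planck operator~\cite{Risken}. The proof below uses a Laplace self-duality similar to that known for the logistic Feller diffusion~\cite{HW}.

\begin{Theorem}
Let $f$ be the slowest non-constant radial eigenfunction, normalized by $f'(1)=1$. As $h\to0$, $f\to R_0$ for $s>1-1/\sqrt2$, whereas
\begin{align}
h\ln(-f)\to\tfrac12(1-s)^2-\tfrac14>0\qquad\text{for }0\le s<1-1/\sqrt2 .
\end{align}
\end{Theorem}

\begin{proof}
Write the eigenvalue as $-2a\lambda$. The Rayleigh quotient with the trial function $s$ shows that $\lambda$ is bounded. The function $f$ has one zero and zero mean, so $hsPf'=\lambda\int_s^\infty fP\,ds$ shows that $g=f'>0$. Differentiating the eigenvalue equation gives
\begin{align}
{\cal M}g:=hsg''+(2h+s-s^2)g'+(1-2s)g=-\lambda g .
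\label{SL}
\end{align}
The operator ${\cal M}$ is symmetric with weight $sP$, and ${\cal M}_se^{-st/h}={\cal M}_te^{-st/h}$. Hence the integral below solves Equation~(\ref{SL}) in $t$. The solution regular at zero is unique up to a factor, so
\begin{align}
g(t)=C_h\int_0^\infty e^{-st/h}g(s)\,sP(s)\,ds,\qquad C_h>0 .
\label{dual}
\end{align}
In particular, $g$ is decreasing and log-convex. Thus $v=-hg'/g$ is positive and non-increasing. It satisfies $v(0)=(1+\lambda)/2$ and
\begin{align}
sv(1-s-v)=-hsv'+h(1+\lambda-2s-2v).
\label{ric}
\end{align}
The right-hand side tends to zero in $L^1_{\rm loc}$. By monotonicity, a subsequence of $v$ converges to $1-s$ for $s<s_*$ and to zero for $s>s_*$, with some $s_*\in[0,1]$. With $k=(1-s_*)^2/2$, it follows that $h\ln g\to[\frac12(1-s)_+^2-k]_+$.

Laplace's method in Equation~(\ref{dual}), at $t=0$ and $t=1$, gives $h\ln[g(0)/g(1)]\to k$. The preceding limit gives $1/2-k$ for the same quantity. Hence $k=1/4$ and $s_*=1-1/\sqrt2$.

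On compact subintervals of $(s_*,1)$, Equation~(\ref{ric}) gives $hv'\le-\delta v+Ch$ with some $\delta>0$. By this and monotonicity, $v=O(h)$ on compact subsets of $(s_*,\infty)$. Any subsequential limit of $g$ there is thus a positive, locally Lipschitz solution of $(s(1-s)g)'=-\lambda_0g$, where $\lambda_0=\lim\lambda$. Regularity at $s=1$ forces $\lambda_0=1$, and then $g=s^{-2}$. The identity $-\lambda f=s(1-s)g+h(sg)'$ gives $f\to1-1/s$. For $s<s_*$, the claim follows from $f(s)=f(1)-\int_s^1g\,ds$.
\end{proof}

Thus, even for the Hopf normal form, the slowest radial eigenfunction diverges on a disc whose radius is about $0.54$ times that of the cycle.

\section{Discussion}

The average of every Koopman eigenfunction evolves exponentially at its eigenvalue. Observing this decay therefore cannot show that an eigenfunction measures relaxation toward the cycle. For $\kappa<\nu$, the slowest real mode instead describes escape from the equilibrium. Its zero set, the effective limit cycle of Reference~\cite{PLT}, still converges to $\chi$, but its other level sets generically do not converge to isostables. To recover $R_0$, one should select the eigenvalue described in Theorem~\ref{th:regular}(b,c).

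Along each isochron, the leading term in Equation~(\ref{main}) is the Laplace exponent of a semistable subordinator of index $\kappa/\nu$~\cite{Sato}. Its L\'evy measure is supported on geometric sequences determined by the optimal orbits. For a unique optimal orbit, the pattern makes one turn each time $\ep$ is divided by $e^{\nu T}$, and its shape depends on the system only through $\kappa/\nu$ and $\omega/\nu$.

The general theorems are restricted to planar systems with non-degenerate noise in a bounded trapping domain, and they do not give rates of convergence for the eigenfunctions. We have treated the border $\kappa=\nu$ only for the radial Stuart--Landau modes. We have also not determined ${\cal I}$ for the FitzHugh--Nagumo model with a prescribed noise matrix. For that model, the failure of $R\to R_0$ is proved for every $\D$, and the absence of any limit for an open dense set of $\D$.

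\section{Conclusions}

We determined the weak-noise behavior of the Koopman phase and amplitude for planar limit cycles around a source. The phase always converges to its deterministic counterpart. The amplitude does so for $\kappa>\nu$, and it does not for $\kappa<\nu$. In the latter case, it is described by the explicit profiles of Theorem~\ref{th:main}, and its isostables generically rotate without a limit.

\end{document}
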